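\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calZ{\mathcal{Z}}
\def\bz{\mathbf{z}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Self-similar solutions of the Lane--Emden system]{Infinitely many self-similar blow-up solutions of the supercritical parabolic Lane--Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive radial self-similar solutions of the system $\partial_tu_1=d_1\Delta u_1+u_2^p$, $\partial_tu_2=d_2\Delta u_2+u_1^q$ on $\R^N$, where $(p,q)$ lies above the Sobolev hyperbola and $d_1,d_2>0$ are arbitrary.
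Below the Joseph--Lundgren curve, and hence for all supercritical $(p,q)$ if $3\le N\le10$, there is a blow-up profile with any prescribed positive even number of intersections with the singular steady state.
On and above that curve the intersection numbers are bounded, but a nonconstant profile exists up to an explicit Lepin curve, which does not depend on $d_1,d_2$.
The blow-up solutions that we construct can be continued so that they are smooth except at one point of space-time.
Below the Joseph--Lundgren curve the number of such continuations can be arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction and main theorems}
The subject of this paper is the parabolic Lane--Emden system
\begin{equation}\label{PDE}
\begin{cases}
\partial_tu_1=d_1\Delta u_1+u_2^p & \text{in}\ \R^N,\\
\partial_tu_2=d_2\Delta u_2+u_1^q & \text{in}\ \R^N,
\end{cases}
\end{equation}
where $N\ge3$, $p,q>0$ and $d_1,d_2>0$.
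It is a model of heat propagation in a combustible mixture of two components, and a basic example in the blow-up theory of systems without gradient structure \cite{AHV97,EH91,S09}.
When $p=q$ and $d_1=d_2=1$, it contains the Fujita equation $u_t=\Delta u+u^p$.
For supercritical $p$ that equation can blow up with a nonconstant self-similar profile and become regular again afterwards.
We answer the question whether the same happens for the general system.

Our standing assumption is that $(p,q)$ lies above the Sobolev hyperbola:
\begin{equation}\label{super}
\frac1{p+1}+\frac1{q+1}<\frac{N-2}{N}.
\end{equation}
In particular $pq>1$.
We always let $\{i,j\}=\{1,2\}$, and we put $p_1:=p$, $p_2:=q$,
\[
\alpha_i:=\frac{2(p_i+1)}{pq-1},\qquad \lambda_i:=\alpha_i(N-2-\alpha_i),\qquad \sigma:=N-2-\alpha_1-\alpha_2 .
\]
Then $\alpha_i+2=p_i\alpha_j$, and \eqref{super} says that $\sigma>0$.
The functions
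\begin{equation}\label{SS}
u_i(x,t)=|t|^{-\alpha_i/2}U_i\big(|x|/\sqrt{|t|}\big)
\end{equation}
solve \eqref{PDE} for $t<0$, respectively $t>0$, if $U=(U_1,U_2)$ satisfies
\begin{equation}\label{ODE}
d_i\Big(U_i''+\frac{N-1}{r}U_i'\Big)-\frac{\e}{2}\big(rU_i'+\alpha_iU_i\big)+U_j^{p_i}=0\quad\text{for}\ r>0
\end{equation}
with $\e=1$, respectively $\e=-1$.
For every $\e$ there is the singular solution
\[
U_i^*(r):=L_ir^{-\alpha_i},\qquad\text{where $L_i>0$ and}\ d_i\lambda_iL_i=L_j^{p_i}.
\]

Two curves in the $(p,q)$-plane govern our results.
Let $m$ be the positive root of
\begin{equation}\label{m}
\Pi(m)=pq\lambda_1\lambda_2,\qquad \Pi(x):=\big(\alpha_1(\alpha_1+\sigma)+x\big)\big(\alpha_2(\alpha_2+\sigma)+x\big).
\end{equation}
Since $pq\lambda_1\lambda_2=\prod_i(\alpha_i+2)(\alpha_i+\sigma)>\Pi(2\sigma)$, we have $m>2\sigma$.
Consider the conditions
\begin{align}
m&>\sigma^2/4,\tag{JL}\label{JL}\\
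m&>4(\sigma-4).\tag{L}\label{L}
\end{align}
The first one is equivalent to $\{(N-2)^2-(\alpha_1-\alpha_2)^2\}^2<16pq\lambda_1\lambda_2$.
It says that $(p,q)$ is below the Joseph--Lundgren curve of Chen, Dupaigne and Ghergu \cite{CDG14}.
It holds if $\sigma\le8$, and hence if $N\le10$.
We call $\{m=4(\sigma-4)\}$ the Lepin curve, because for $p=q$ and $N>10$ the condition \eqref{L} reads $p<p_L:=1+6/(N-10)$.
Let
\[
\gamma:=\begin{cases}\infty&\text{if \eqref{JL} holds},\\ \frac12\big(\sigma-\sqrt{\sigma^2-4m}\big)&\text{otherwise}.\end{cases}
\]
Then \eqref{L} is equivalent to $\gamma>4$.
On the Joseph--Lundgren curve $\gamma=\sigma/2>4$, so \eqref{L} holds in a neighborhood of that curve.

\begin{definition}
A backward (respectively forward) profile is a solution $U\in C^2[0,\infty)^2$ of \eqref{ODE} with $\e=1$ (respectively $\e=-1$) such that $U'(0)=0$ and $U_1,U_2>0$ on $[0,\infty)$.
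Its intersection number is the number of zeros of $U_1-U_1^*$ in $(0,\infty)$.
It has the tail $\ell=(\ell_1,\ell_2)$ if $U_i(r)/U_i^*(r)\to\ell_i$ as $r\to\infty$.
\end{definition}

The constant $(\kappa_1,\kappa_2)$ determined by $\alpha_i\kappa_i=2\kappa_j^{p_i}$ is a backward profile with intersection number $1$.
Our main theorem provides nonconstant ones.

\begin{theorem}\label{T1}
Assume \eqref{super}, and let $d_1,d_2>0$.
For every even integer $k\ge2$ with $2k<\gamma$ there is a backward profile $U^k$ with intersection number $k$ and with a tail $\ell^k\in(0,1)^2$.
In particular:
\begin{enumerate}
\item If \eqref{L} holds, then a nonconstant backward profile exists.
\item If \eqref{JL} holds, then infinitely many exist. Moreover, $U_1^k(0)\to\infty$ and $\ell^k\to(1,1)$ as $k\to\infty$, and both components of $U^k$ are decreasing for large $k$.
\end{enumerate}
\end{theorem}

The condition \eqref{JL} is sharp in the following sense.

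\begin{theorem}\label{T2}
Assume \eqref{super}, and let $d_1,d_2>0$.
The intersection numbers of the backward profiles form an unbounded set if and only if \eqref{JL} holds.
\end{theorem}

The solution \eqref{SS} with $U=U^k$ blows up only at $x=0$, and it tends to $\ell_i^kU_i^*(|x|)$ as $t\uparrow0$.
To continue it we need forward profiles with a prescribed tail.

\begin{theorem}\label{T3}
Assume \eqref{super}, and let $d_1,d_2>0$.
\begin{enumerate}
\item Every $\ell\in(0,1)^2$ is the tail of a forward profile.
\item Let \eqref{JL} hold. For each integer $n$ there is a neighborhood of $(1,1)$ in which every $\ell$ is the tail of at least $n$ forward profiles. In particular, infinitely many forward profiles have the tail $(1,1)$.
\end{enumerate}
\end{theorem}

Theorems~\ref{T1} and \ref{T3} show that blow-up can be incomplete, and that the continuation need not be unique.

\begin{corollary}\label{C1}
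Let $U^k$ be as in Theorem~\ref{T1}.
There is a distributional solution $u$ of \eqref{PDE} in $\R^N\times\R$ which is given by \eqref{SS} with $U=U^k$ for $t<0$, is positive and smooth except at $(x,t)=(0,0)$, and satisfies $\|u_i(\cdot,t)\|_\infty\le C|t|^{-\alpha_i/2}$ for $t\ne0$.
If \eqref{JL} holds, then the number of such solutions tends to infinity as $k\to\infty$.
\end{corollary}

\begin{example}
(i) If $N=3$ and $(p,q)=(4,8)$, then \eqref{super} and \eqref{JL} hold.
Hence \eqref{PDE} has infinitely many backward profiles for all $d_1,d_2$.\\
(ii) If $N=20$ and $(p,q)=(1,5/2)$, then \eqref{super} and \eqref{L} hold, while \eqref{JL} fails.
There is a profile with two intersections, and the intersection numbers are bounded.
\end{example}

We now describe earlier work, beginning with the Fujita equation.
Let $p_S$ and $p_{JL}$ be the Sobolev and Joseph--Lundgren exponents.
Giga and Kohn \cite{GK85} proved that bounded backward profiles are constant if $p\le p_S$.
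Infinitely many profiles for $p_S<p<p_{JL}$ were obtained in the papers of Troy \cite{T87}, Lepin \cite{L88} and Budd and Qi \cite{BQ89}; see also \cite{CRS19}.
Lepin \cite{L90} extended the existence of a nonconstant profile to $p<p_L$, and Mizoguchi \cite{M09} excluded nonconstant radial profiles for $p>p_L$.
Pol\'a\v cik and Quittner \cite{PQ20} showed that there are finitely many radial profiles if $p_{JL}<p<p_L$.
The multiplicity of forward profiles was studied in \cite{N06,SW03}.
Self-similar solutions that are singular at a single point were constructed by Galaktionov and V\'azquez \cite{GV97}, and multiple continuations by Fila and Mizoguchi \cite{FM07}.
Recent extensions \cite{IMS25,IS24,ISS26} treat weights and nonlinear diffusion, again for a single equation.

For \eqref{PDE} with $d_1=d_2$, Andreucci, Herrero and Vel\'azquez \cite{AHV97} proved a theorem of Giga--Kohn type when $(p,q)$ is near a subcritical point of the diagonal.
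Very recently Guo, Peng, Wang and Yuan \cite{GPWY26} obtained the parabolic Liouville theorem, and with it the self-similar blow-up rate, below the Sobolev hyperbola when $d_1=d_2$ and $\min\{p,q\}\le2$.
For general $d_1,d_2$, Ghoul, Nguyen and Zaag \cite{GNZ18} constructed blow-up solutions that approach the constant profile in similarity variables.
Supercritical steady states and their stability are studied in \cite{CDG14,DK24,DGH23,SZ98}.

As far as we know, neither a nonconstant backward profile nor a continuation as in Corollary~\ref{C1} was known for \eqref{PDE} outside the scalar case $p=q$, $d_1=d_2$.
Our theorems require no closeness to that case, and one of the exponents may be smaller than $1$.
In the scalar case \eqref{L} is the full known range of existence, and by \cite{M09} the exponent $p_L$ cannot be increased.
We do not prove nonexistence above the Lepin curve for the system, and we do not construct nonconstant profiles with odd intersection number.

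The profiles are found by shooting.
The intersection number with $U^*$ is locally constant as long as the solution reaches zero.
It is large for large initial values, because the solution then converges to $U^*$.
Hence it must change, and it can change only at a positive solution.
For scalar equations this argument appears in \cite{L88,L90} and in the work of Katayama and Miyamoto \cite[Section~5]{KM25}.
The proof of convergence by rescaling and trapping near $U^*$ is also used in \cite[Section~3]{KM25}.

Three difficulties arise for the system.
First, there are two shooting parameters, and the zeros of $U_i-U_i^*$ need not be simple.
We restrict the shooting to a curve of initial values, as is done for steady states in \cite{SZ98}.
Along this curve the two components cross $U^*$ transversally and together.
We call this property synchronization; it is related to the sign counting for cyclic feedback systems of Mallet-Paret and Smith \cite{MS90}.
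Second, $U^*$ is a saddle in the Emden--Fowler variables, and the usual energy is not monotone.
Synchronization removes the unstable direction.
We also construct a Lyapunov function that contains averages of the solution, in the manner of the multipliers of Zames and Falb \cite{ZF68}.
Third, the linearization at $U^*$ is not self-adjoint.
We count the zeros of its solutions by differentiating them repeatedly in time, and this produces the Lepin curve.

The remaining five sections are arranged as follows.
Section~2 contains comparison results for linear systems.
Section~3 shows that large synchronized solutions converge to $U^*$, and Section~4 bounds their intersection numbers from below.
Theorems~\ref{T1} and \ref{T2} are proved in Section~5, and Theorem~\ref{T3} and Corollary~\ref{C1} in Section~6.

\section{Linear systems}
In this section $z=(z_1,z_2)$ is a nontrivial solution on $\R$ of
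\begin{equation}\label{lin}
z_i''+b_i(s)z_i'-A_iz_i+c_i(s)z_j=0,
\end{equation}
where $A_i>0$ is a constant, $b_i$ and $c_i$ are continuous, and $c_i>0$.
Inequalities for pairs are understood componentwise.
We write $\rho_i(s):=\exp\int_0^sb_i$ and $\bz:=(z_1,z_1',z_2,z_2')$, and we define the open cones
\[
K^\pm:=\{\bz:\ z_1z_2<0,\ \pm z_1z_1'>0,\ \pm z_2z_2'>0\}.
\]

\begin{definition}
The solution $z$ is synchronized if at every point $z_1z_2>0$ or $z_1'z_2'>0$.
Equivalently, $\bz$ never meets $\overline{K^+}\cup\overline{K^-}$.
\end{definition}

\begin{lemma}\label{cone}
If $\bz(s_0)\in\overline{K^\pm}$, then $\bz(s)\in K^\pm$ whenever $\pm(s-s_0)>0$.
Hence $z$ is synchronized if and only if $\bz$ never enters $K^+\cup K^-$.
In particular, $z$ is synchronized in each of the following cases:
\begin{enumerate}
\item $z_1z_2>0$ near $-\infty$, and $\bz$ never enters $K^+$;
\item $z$ is a $C^1_{\rm loc}$ limit of synchronized solutions of systems of the form \eqref{lin}.
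\end{enumerate}
\end{lemma}
\begin{proof}
The vector $v=(z_1,z_1',-z_2,-z_2')$ satisfies
\[
v_1'=v_2,\quad(\rho_1v_2)'=\rho_1(A_1v_1+c_1v_3),\quad v_3'=v_4,\quad(\rho_2v_4)'=\rho_2(A_2v_3+c_2v_1).
\]
If $v(s_0)\ge0$, then Picard iteration gives $v\ge0$ for $s\ge s_0$.
Some entry of $v(s_0)$ is positive, and positivity spreads at once along the cycle $v_1\to v_4\to v_3\to v_2\to v_1$.
Thus $v>0$ for $s>s_0$.
We apply this to $\pm z(s)$ and $\pm z(-s)$ to obtain the first assertion.
The others follow from it, since $K^\pm$ are open.
\end{proof}

Let $\Sigma(z):=\{s:z_1(s)z_2(s)\le0\}$, and let $\calZ[z]\le\infty$ be the number of zeros of $z_1$.

\begin{lemma}\label{cross}
Let $z$ be synchronized. Then all zeros of $z_1$ and $z_2$ are simple, and the following hold.
\begin{enumerate}
\item Each bounded component of $\Sigma(z)$ contains exactly one zero of $z_1$ and one zero of $z_2$. On one side of it $z>0$, and on the other side $z<0$.
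\item If $\Sigma(z)$ contains a half-line $[s_0,\infty)$, then for one choice of $i$ and all large $s$ we have $z_iz_j<0$ and $z_iz_i'>0>z_jz_j'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near a component of $\Sigma(z)$ the derivatives $z_1'$ and $z_2'$ have the same strict sign, say positive.
Thus each $z_i$ has at most one zero there, which gives (2).
At a finite endpoint of the component one of the $z_i$ vanishes, and $z_1z_2>0$ just outside.
Hence $z<0$ just before the component and $z>0$ just after it.
\end{proof}

\begin{lemma}\label{MP}
Let $I$ be an interval, and let $\bar c_i\ge0$ be functions such that $c_i\le\bar c_i$ at the points of $I$ where $z_j<0$.
Suppose that a pair $\psi>0$ satisfies
\begin{equation}\label{sup}
\psi_i''+b_i\psi_i'-A_i\psi_i+\bar c_i\psi_j<0\quad\text{on}\ I.
\end{equation}
Then $\{s\in I:z(s)\ge0\}$ is connected.
If $I=[s_0,\infty)$ and $\liminf_{s\to\infty}z_i/\psi_i\ge0$ for $i=1,2$, then this set is empty or a half-line.
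\end{lemma}
\begin{proof}
Otherwise there are a subinterval $J$ and $\theta>0$ such that $z+\theta\psi\ge0$ on $J$ and some $y=z_i+\theta\psi_i$ vanishes at an interior point of $J$.
At that point $-c_iz_j\le\theta\bar c_i\psi_j$, and so
\[
0\le y''+b_iy'-A_iy\le\theta(\psi_i''+b_i\psi_i'-A_i\psi_i+\bar c_i\psi_j)<0.\qedhere
\]
\end{proof}

If $z$ is also synchronized, then $z_1$ has at most four zeros in $I$.
Indeed, by Lemma~\ref{cross} five zeros would give three points of $I$ at which $z$ is successively positive, negative and positive.

In the backward problem the drift has the form
\begin{equation}\label{drift}
b_i(s)=\text{const.}-\frac{e^{2s}}{2d_i},\qquad\text{so that}\quad\frac1{\rho_i(s)}\int_s^\infty\rho_i=(2d_i+o(1))e^{-2s}\ \ \text{as}\ s\to\infty.
\end{equation}
We say that $y$ grows rapidly if $e^{-Cs}|y(s)|\to\infty$ as $s\to\infty$ for every $C$.

\begin{lemma}\label{far}
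Assume \eqref{drift}.
\begin{enumerate}
\item The equation $h''+b_ih'-A_ih=0$ has a decreasing solution $h_i$ on $\R$ with $h_i(\infty)=1$.
If $y>0$ and $g:=-(y''+b_iy'-A_iy)\ge0$ on $[s_0,\infty)$, then
\begin{equation}\label{quot}
\Big(\frac y{h_i}\Big)'(s)\ge\frac1{\rho_i(s)h_i(s)^2}\int_s^\infty\rho_ih_ig\ \ge0\quad\text{for}\ s\ge s_0.
\end{equation}
\item If $z_iz_j<0<z_iz_i'$ for all large $s$, then $z_i$ grows rapidly.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{drift} the equation $h(s)=1+A_i\int_s^\infty\rho_i(\tau)^{-1}\big(\int_\tau^\infty\rho_ih\big)d\tau$ is solved near $\infty$ by a contraction.
Its solution satisfies $h>0>h'$, and these signs persist to the left.
Next, $W:=\rho_ih_i^2(y/h_i)'$ satisfies $W'=-\rho_ih_ig\le0$.
If $W$ were negative somewhere, then $y/h_i\to-\infty$, because $1/\rho_i$ grows rapidly.
Hence $W\ge0$, and integration gives \eqref{quot}.

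(2) By \eqref{lin}, $|\rho_iz_i'|$ is eventually positive and increasing.
\end{proof}

\section{Convergence to the singular solution}
For $\e\in\R$ and $a=(a_1,a_2)\in[0,\infty)^2\setminus\{0\}$ we consider
\begin{equation}\label{IVP}
\begin{cases}
d_i\big(U_i''+\frac{N-1}{r}U_i'\big)-\frac{\e}{2}(rU_i'+\alpha_iU_i)+(U_j)_+^{p_i}=0\quad\text{for}\ r>0,\\
U(0)=a,\quad U'(0)=0.
\end{cases}
\end{equation}
We put $w_i(s):=U_i(e^s)/U_i^*(e^s)$ and $\delta_i:=N-2-2\alpha_i$. Then
\begin{equation}\label{weq}
\calL_iw_i+\lambda_i(w_j)_+^{p_i}=0,\qquad\calL_iy:=y''+b_iy'-\lambda_iy,\qquad b_i:=\delta_i-\frac{\e e^{2s}}{2d_i}.
\end{equation}
The translate $w(\cdot+\tau)$ corresponds to the parameters $(\e e^{2\tau},a_1e^{\alpha_1\tau},a_2e^{\alpha_2\tau})$.
From now on $z_i:=w_i-1$.
This pair tends to $(-1,-1)$ as $s\to-\infty$, and it solves \eqref{lin} with
\begin{equation}\label{ci}
A_i=\lambda_i,\qquad c_i=\lambda_i\frac{(w_j)_+^{p_i}-1}{w_j-1}>0,
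\end{equation}
where $c_i=p_i\lambda_i$ if $w_j=1$.
Let $\phi_i$ be the solution of $\calL_i\phi_i=0$ that corresponds to a regular function of $r$ with value $1$ at $r=0$.
We have $\phi_i,\phi_i'>0$ near $-\infty$, and hence on $\R$.

\begin{lemma}\label{basic}
Problem \eqref{IVP} has a unique solution on $[0,\infty)$, which depends continuously on $(\e,a)$ in $C^2_{\rm loc}[0,\infty)$. Furthermore:
\begin{enumerate}
\item $w_i\le a_i\phi_i$. If $w_i(s_0)\le0$, then $w_i'<0$ on $[s_0,\infty)$.
\item Let $w,\tilde w$ have the same $\e$, and let $a_1=\tilde a_1>0$, $0<a_2<\tilde a_2$. Then $y=w-\tilde w$ satisfies $y_1>0>y_2$, and $\rho_1y_1'$ and $-\rho_2y_2'$ are positive and increasing.
\item Fix $\e$ and $a_1>0$. If $a_2$ is small, then $w_2<0<\min\{w_1,w_1'\}$ for all large $s$. If $a_2$ is large, then the same holds with the indices exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
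Local existence is standard. Every local solution satisfies
\begin{equation}\label{wr}
\rho_i\phi_i^2\Big(\frac{w_i}{\phi_i}\Big)'=-\lambda_i\int_{-\infty}^s\rho_i\phi_i(w_j)_+^{p_i}.
\end{equation}
Thus $(w_i/\phi_i)'<0$ if $a_j>0$. If $a_j=0$, then $w_j<0$ and $w_i=a_i\phi_i$.
This proves (1). It also bounds the nonlinear terms, so the solution is global.
The nonlinearity is smooth while $U>0$.
Once $w_j\le0$, it stays negative, and we obtain first $w_i$ and then $w_j$ from linear equations.
Hence the solution is unique, and continuous dependence follows from the Arzel\`a--Ascoli theorem.

In (2) we have $(U_2-\tilde U_2)(0)<0<(U_1-\tilde U_1)''(0)$, so $y_1,y_1'>0>y_2,y_2'$ near $-\infty$.
As long as $y_1>0>y_2$, \eqref{weq} gives $(\rho_1y_1')'>0>(\rho_2y_2')'$. Therefore these signs persist.

The inequalities in (3) hold at $s=0$ if $a_2=0$, and hence if $a_2$ is small.
They persist, since $\calL_1w_1=0$ afterwards.
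If $a_2$ is large, we translate so that $a_2=1$, and compare in the same way with $(\e,a)=(0,(0,1))$.
\end{proof}

We first treat steady states.
On and above the Joseph--Lundgren curve, the convergence in the next lemma can also be found in \cite{DK24}.

\begin{lemma}\label{steady}
Let $\e=0$, and suppose that $\bz$ never enters $K^+$.
Then $U>0$ on $[0,\infty)$, and $\bz(s)\to0$ as $s\to\infty$.
\end{lemma}
\begin{proof}
If $a_j=0$, then $w_i=Ce^{\alpha_is}$ and $w_j,w_j'<0$, so $\bz$ enters $K^+$. Thus $a>0$.
Let $D:=d/ds$, $f_i(x):=\lambda_ix^{p_i}$ and $F_i(x):=\int_0^xf_i$.
As long as $w\ge0$, \eqref{weq} reads
\[
(\alpha_i-D)(\alpha_j+\sigma+D)w_i=f_i(w_j).
\]
We introduce
\[
\xi_i(s):=\alpha_j\int_{-\infty}^se^{-\alpha_j(s-\tau)}w_i(\tau)\,d\tau,\qquad X_i:=w_i+\frac\sigma{\alpha_j}\xi_i .
\]
Then $\xi_i'=\alpha_j(w_i-\xi_i)$, and hence
\[
Y_i:=(\alpha_j+D)X_i=(\alpha_j+\sigma+D)w_i,\qquad(\alpha_i-D)(\alpha_j+D)X_i=f_i(w_j).
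\]
The second identity shows that $H:=X_1'X_2'-\alpha_1\alpha_2X_1X_2$ satisfies $H'=-\sum_if_i(w_j)X_j'$.
Since $X_j'=w_j'+\sigma(w_j-\xi_j)$, the function
\[
E:=H+\sum_i\Big(F_i(w_j)+\frac\sigma{\alpha_i}F_i(\xi_j)\Big)
\]
satisfies
\begin{equation}\label{Lyap}
E'=-\sigma\sum_i\big(f_i(w_j)-f_i(\xi_j)\big)(w_j-\xi_j)\le0.
\end{equation}
We have $E(-\infty)=0$, and $w_j>\xi_j$ near $-\infty$. Therefore $H\le E<0$.

The function $P_i:=(\alpha_i-D)X_i$ is positive, because $(\alpha_j+D)P_i=f_i(w_j)$ and $P_i(-\infty)=0$.
Expressing $X_i,X_i'$ through $P_i,Y_i$, we find
\[
\alpha_1Y_1P_2+\alpha_2Y_2P_1=-(\alpha_1+\alpha_2)H>0.
\]
Suppose that $w>0$ on $(-\infty,s_0)$ and $w_i(s_0)=0$.
Then $Y_i(s_0)<0$, and so $Y_j(s_0)>0$.
For $s>s_0$ we obtain $w_i,w_i'<0$ and $w_j=Ce^{\alpha_js}+C'e^{-(\alpha_i+\sigma)s}$ with $C>0$.
Thus $\bz$ enters $K^+$, a contradiction. We conclude that $U>0$.

Each $U_i$ is decreasing.
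The function $(N-2)U_i+rU_i'$ is decreasing, and it is nonnegative since $U_i>0$.
Hence
\[
(N-2)U_i\ge-rU_i'\ge\frac{r^2U_j^{p_i}}{Nd_i}.
\]
This gives $w_i\ge cw_j^{p_i}$ and $|w_i'|\le Cw_i$.
As $pq>1$, the functions $w,w',\xi$ and $E$ are bounded.
By \eqref{Lyap}, every limit of translates $(w,\xi)(\cdot+\tau_n)$ with $\tau_n\to\infty$ satisfies $w=\xi$, and hence is constant.
By \eqref{weq} this constant is $w=(0,0)$ or $w=(1,1)$.
The first is excluded by $E(\infty)<0$.
\end{proof}

The linearization of \eqref{weq} at the singular solution is
\begin{equation}\label{Le}
y_i''+b_iy_i'-\lambda_iy_i+p_i\lambda_iy_j=0.
\end{equation}
For $\e=0$, the pair $e^{\mu s}(e_1,e_2)$ is a solution if and only if
\begin{equation}\label{eig}
A_i(\mu)e_i=p_i\lambda_ie_j,\qquad A_i(\mu):=\lambda_i-\delta_i\mu-\mu^2=(\alpha_i-\mu)(\alpha_j+\sigma+\mu).
\end{equation}
Note that $A_1(\mu)A_2(\mu)=\Pi(-\mu^2-\sigma\mu)$.
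The negative root of \eqref{m} is smaller than $-\max_i\alpha_i(\alpha_i+\sigma)$.
It gives two exponents $\mu_+>\max_i\alpha_i$ and $\mu_-=-\sigma-\mu_+$.
Since $A_i(\mu_\pm)<0$, the solution with exponent $\mu_\pm$ lies in $K^\pm$.
The other two exponents are the roots of
\begin{equation}\label{mid}
\mu^2+\sigma\mu+m=0,
\end{equation}
and their real parts lie in $(-\sigma,0)$.
They are not real if \eqref{JL} holds.
Otherwise they are $-\gamma$ and $\gamma-\sigma\le-\gamma$, and then $e_1e_2>0$.

\begin{theorem}\label{conv}
Fix $\e=\pm1$.
Let $U^n$ be solutions of \eqref{IVP} such that $|a^n|\to\infty$ and $z^n$ is synchronized.
After passing to a subsequence, there are $s_n\to-\infty$ and $C,\omega>0$ with the following properties.
\begin{enumerate}
\item $e^{\alpha_is_n}U_i^n(e^{s_n}r)\to\bar U_i(r)$ in $C^2_{\rm loc}[0,\infty)$, where $\bar U$ is a positive solution with $\e=0$ and $\bar z$ is synchronized.
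\item $|\bz^n(s)|\le Ce^{-\omega(s-s_n)}$ on $[s_n,0]$, and $\bz^n\to0$ locally uniformly on $\R$.
\item $z^n/|\bz^n(0)|$ converges in $C^1_{\rm loc}(\R)$ to a synchronized solution of \eqref{Le}.
\end{enumerate}
\end{theorem}
\begin{proof}
Define $s_n$ by $\max_ia_i^ne^{\alpha_is_n}=1$.
Then (1) follows from continuous dependence and Lemmas~\ref{cone} and \ref{steady}.

Choose $T>0$ such that $|\mathbf y(T)|\le|\mathbf y(0)|/4$ for all solutions of \eqref{Le} with $\e=0$ that have no $\mu_+$-component.
We claim that there is $\eta\in(0,1)$ such that every synchronized $z=w-1$ satisfies
\begin{equation}\label{trap}
|\bz(s+T)|\le\tfrac12|\bz(s)|\quad\text{if}\ |\bz(s)|\le\eta\ \text{and}\ e^{2s}\le\eta.
\end{equation}
If not, take counterexamples with $\eta\to0$.
By \eqref{ci} and the Gronwall inequality, a subsequence of the functions $z(s+\cdot)/|\bz(s)|$ converges in $C^1_{\rm loc}$ to a solution $y$ of \eqref{Le} with $\e=0$.
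It satisfies $|\mathbf y(0)|=1$ and $|\mathbf y(T)|\ge1/2$.
Hence $y$ has a $\mu_+$-component, and $\mathbf y$ enters the open cone $K^+$.
This contradicts the synchronization of the approximating solutions, and the claim follows.

By Lemma~\ref{steady} there is $S>0$ such that $|\bz^n(s_n+S)|<\eta$ for large $n$.
We iterate \eqref{trap} from that point up to $\frac12\log\eta$.
The remaining intervals have bounded length, and there we use the Gronwall inequality.
This proves (2).
It follows that $c_i^n\to p_i\lambda_i$ locally uniformly, and Lemma~\ref{cone} gives (3).
\end{proof}

\section{Intersection number}
The following lemma replaces Sturm's comparison theorem.

\begin{lemma}\label{rolle}
Let $y$ be a synchronized solution of \eqref{lin}, where \eqref{drift} holds and $c_1,c_2$ are constants with $A_1A_2<c_1c_2$.
Suppose that $y'(s_1)<0$.
\begin{enumerate}
\item If $s_2>s_1$ and $y'(s_2)>0$, then $y<0$ at some point of $(s_1,s_2)$.
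\item In any case $y<0$ at some point of $[s_1,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The minimum $\nu_i$ of $y_i$ on $[s_1,s_2]$ is attained at an interior point $\tau_i$, and $\nu_i\ne0$ because the zeros are simple.
The equation gives $A_i\nu_i\ge c_iy_j(\tau_i)\ge c_i\nu_j$.
Hence $A_1A_2\nu_1\ge c_1c_2\nu_1$, so $\nu_1<0$. Then also $y_2(\tau_1)\le A_1\nu_1/c_1<0$.

(2) We first show that $\Sigma(y)$ contains no half-line $[s_0,\infty)$.
Otherwise, by Lemma~\ref{cross} and up to a change of sign, $y_i>0>y_j$ and $y'>0$ for large $s$.
By Lemma~\ref{far}, $y_i$ grows rapidly.
From $(\rho_jy_j')'\le-c_j\rho_jy_i$ and $y_j'>0$ we obtain
\[
y_j'(s)\ge\frac{c_jy_i(s)}{\rho_j(s)}\int_s^\infty\rho_j\to\infty,
\]
which contradicts $y_j<0$.

Suppose that (2) fails.
By Lemma~\ref{cross}, we then have $y>0$ on $[s_1,\infty)$.
By \eqref{quot}, $\nu_i:=\inf_{[s_1,\infty)}y_i$ is positive.
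For small $\eta>0$ the function $y_i+\eta s$ attains its minimum over $[s_1,\infty)$ at an interior point $\tau$, and $y_i(\tau)\to\nu_i$ as $\eta\to0$.
At that point
\[
A_iy_i-c_i\nu_j\ge y_i''+b_iy_i'\ge-\eta\sup_\R b_i.
\]
Letting $\eta\to0$, we get $A_i\nu_i\ge c_i\nu_j$ for $i=1,2$.
This contradicts $A_1A_2<c_1c_2$.
\end{proof}

\begin{theorem}\label{zeros}
Let $U^n$ be as in Theorem~\ref{conv}.
\begin{enumerate}
\item If \eqref{JL} holds, then $\calZ[z^n]\to\infty$.
\item If $\e=1$ and $k\ge0$ is an integer with $2k<\gamma<\infty$, then $\calZ[z^n]\ge k+1$ for large $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{conv}~(3), applied to an arbitrary subsequence, it suffices to count the sign changes of $y_1$ for a synchronized solution $y$ of \eqref{Le}.
In the variable $r=e^s$, the point $r=0$ is a regular singular point.
Thus $y$ is a finite sum of convergent series $\sum_{n\ge0}e^{(\mu+2n)s}\pi_{\mu,n}(s)$, where the $\pi_{\mu,n}$ are vector polynomials of bounded degree \cite[Chapter~4]{CL55}.
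The nonzero terms whose exponents have the smallest real part form a solution of \eqref{Le} with $\e=0$.
Their exponent is not $\mu_\pm$, since $\mathbf y$ does not enter $K^\pm$.
Hence it is a root of \eqref{mid}.

If \eqref{JL} holds, then as $s\to-\infty$
\[
y_1(s)=e^{-\sigma s/2}\Big(C\cos\big(\sqrt{m-\sigma^2/4}\,s+C'\big)+o(1)\Big),
\]
and $C\neq0$ by \eqref{eig}. This proves (1).

In case (2), up to sign, the leading term of $y$ is $|s|^\iota e^{\mu s}(e_1,e_2)$ with $\iota\in\{0,1\}$, $\mu\le-\gamma$ and $e_1,e_2>0$.
Define
\[
y^0:=y,\qquad y^{l+1}:=-e^{2s}(y^l)'.
\]
In the variables $(x,t)$, this is differentiation in $t$, up to a factor depending only on $x$.
Since $\mu+2k<0$, termwise differentiation gives
\begin{equation}\label{start}
y^l>0\ \text{near}\ -\infty\quad\text{for}\ 0\le l\le k+1.
\end{equation}
We have $b_i'-2b_i=-2\delta_i$ and $A_i(-2l-2)=A_i(-2l)+2\delta_i-8l-4$.
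By induction we obtain
\begin{equation}\label{raise}
(y_i^l)''+(b_i-4l)(y_i^l)'-A_i(-2l)y_i^l+p_i\lambda_iy_j^l=0.
\end{equation}
For $l\le k$ we have $2l<\gamma\le\sigma/2$. Hence $A_i(-2l)>0$ and
\[
A_1(-2l)A_2(-2l)=\Pi\big(2l(\sigma-2l)\big)<\Pi(m)=pq\lambda_1\lambda_2.
\]
If $\mathbf y^{l+1}$ enters $K^+$ for some $l<k$, then both components of $y^{l+1}$ grow rapidly with opposite signs, by Lemmas~\ref{cone} and \ref{far}.
Then $\mathbf y^l$ enters $K^+$ as well.
Since $y^0$ is synchronized, \eqref{start} and Lemma~\ref{cone} show that $y^1,\dots,y^k$ are synchronized.
Thus Lemma~\ref{rolle} applies to $\pm y^l$ for $0\le l\le k$.

Say that a pair alternates $n$ times if it is successively positive, negative, positive, and so on, at some points $\tau_1<\dots<\tau_n$.
Suppose that $y^{l+1}$ does so, where $l\le k$.
Then $(-1)^h(y^l)'(\tau_h)>0$ for $1\le h\le n$.
By Lemma~\ref{rolle}, $(-1)^hy^l>0$ at some point of $[\tau_h,\tau_{h+1})$, where $\tau_{n+1}:=\infty$.
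Together with \eqref{start}, this shows that $y^l$ alternates $n+1$ times.
The pair $y^{k+1}$ alternates once, so $y$ alternates $k+2$ times.
Hence $y_1$ has at least $k+1$ sign changes.
\end{proof}

\section{Proof of Theorems~\ref{T1} and \ref{T2}}
In this section $\e=1$, and $h_i$ is the function in Lemma~\ref{far} for the operator $\calL_i$.

\begin{lemma}\label{growth}
If $w>0$ on $\R$, then $Q_i:=w_i/h_i$ is nondecreasing, and $w_i\le Ce^{Cs}$ for $s\ge0$.
\end{lemma}
\begin{proof}
By \eqref{quot} and \eqref{drift}, $Q_i$ is nondecreasing and $Q_i'\ge ce^{-2s}Q_j^{p_i}$ for $s\ge0$.
Define $\theta>0$ by $\frac1{1+\theta}=\frac1{p+1}+\frac1{q+1}$. Then
\[
(Q_1Q_2)'\ge ce^{-2s}\big(Q_2^{p+1}+Q_1^{q+1}\big)\ge ce^{-2s}(Q_1Q_2)^{1+\theta}.
\]
Integration over $(s,\infty)$ yields $(Q_1Q_2)^\theta\le Ce^{2s}$.
Since $Q_j\ge Q_j(0)>0$, the bound follows.
\end{proof}

\begin{lemma}\label{curve}
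For each $\zeta>0$ there is a unique $\beta(\zeta)>0$ such that the solution with $a=(\zeta,\beta(\zeta))$ satisfies $w_1w_2\ge0$ on $\R$.
The function $\beta$ is continuous.
Either this solution is a backward profile, or $w_1$ and $w_2$ vanish at the same point and are negative afterwards.
\end{lemma}
\begin{proof}
Let $\mathcal A_i$ be the open set of $a\in(0,\infty)^2$ such that $w_i<0<w_j$ at some point.
By Lemma~\ref{basic}~(1) these two sets are disjoint, and outside them the stated alternative holds.
By Lemma~\ref{basic}~(3), $(\zeta,a_2)$ belongs to $\mathcal A_2$ for small $a_2$ and to $\mathcal A_1$ for large $a_2$.
Hence some $a_2$ belongs to neither.

Suppose that $a_2<\tilde a_2$ are two such values.
By Lemma~\ref{basic}~(2), $w_1>\tilde w_1$ and $w_2<\tilde w_2$.
At a common zero of the components of one solution, those of the other would have opposite signs.
Thus both solutions are positive.
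But $w_1-\tilde w_1$ grows rapidly by Lemma~\ref{basic}~(2), which contradicts Lemma~\ref{growth}.
This proves uniqueness.
It follows that $(\zeta,a_2)\in\mathcal A_2$ for $a_2<\beta(\zeta)$ and $(\zeta,a_2)\in\mathcal A_1$ for $a_2>\beta(\zeta)$.
Since these sets are open, $\beta$ is continuous.
\end{proof}

We denote this solution by $w^\zeta$, and put $Z(\zeta):=\calZ[z^\zeta]$.
Every backward profile belongs to this family.

\begin{lemma}\label{jump}
Each $z^\zeta$ is synchronized, the components of $\Sigma(z^\zeta)$ are bounded, and $Z(\zeta)<\infty$.
For all $\zeta$ near a given $\zeta_0>0$,
\[
0\le Z(\zeta)-Z(\zeta_0)\le
\begin{cases}
0&\text{if $w^{\zeta_0}$ has a zero},\\
1&\text{if $Z(\zeta_0)$ is odd},\\
2&\text{if $Z(\zeta_0)$ is even}.
\end{cases}
\]
\end{lemma}
\begin{proof}
If $w^\zeta$ has a zero, then $z^\zeta<0$ near $\pm\infty$, and the first two assertions follow from Lemma~\ref{cone}.
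If $w^\zeta>0$, then neither component of $z^\zeta$ grows rapidly, by Lemma~\ref{growth}.
By Lemma~\ref{far}~(2), $\bz^\zeta$ does not enter $K^+$, so $z^\zeta$ is synchronized.
For the same reason the case of Lemma~\ref{cross}~(2) does not occur.

By \eqref{ci}, $c_i\le\bar c_i:=\lambda_i\max\{1,p_i\}$ wherever $z_j<0$.
The pair $\psi=(e^s,e^s)$ satisfies \eqref{sup} on some half-line $[s_\#,\infty)$ independent of $\zeta$.
Let $s_1\ge s_\#$.
By Lemmas~\ref{cross} and \ref{MP}, $z_1^\zeta$ has at most one zero in $(s_1,\infty)$ if $z^\zeta(s_1)>0$, and at most two if $z^\zeta(s_1)<0$.
In particular $Z(\zeta)<\infty$.

Now take $s_1\ge s_\#$ to the right of $\Sigma(z^{\zeta_0})$.
Then $z^{\zeta_0}(s_1)$ is positive if $Z(\zeta_0)$ is odd, and negative if it is even.
For $\zeta$ near $\zeta_0$ the same sign holds, and $z_1^\zeta$ has exactly $Z(\zeta_0)$ zeros in $(-\infty,s_1]$, because the zeros are simple.
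If $w^{\zeta_0}$ has a zero, we choose $s_1$ so that also $w^{\zeta_0}(s_1)<0$.
Then $w^\zeta<0$ on $[s_1,\infty)$ for $\zeta$ near $\zeta_0$.
The inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $k\ge2$ be even with $2k<\gamma$.
The constant profile gives $Z(\kappa_1)=1$, and Theorem~\ref{zeros} gives $Z(\zeta)>k$ for all large $\zeta$.
Hence
\[
\zeta_k:=\sup\{\zeta>0:Z(\zeta)\le k\}\in[\kappa_1,\infty).
\]
By Lemma~\ref{jump}, $Z(\zeta_k)\le k$.
If $w^{\zeta_k}$ had a zero, or if $Z(\zeta_k)<k$, then the same lemma would give $Z\le k$ near $\zeta_k$, since $k$ is even.
This contradicts the definition of $\zeta_k$.
Thus $w:=w^{\zeta_k}$ defines a backward profile $U^k$ with intersection number $k$.

As $k$ is even, $0<w_i<1$ for large $s$.
By Lemma~\ref{growth} the limit $\ell_i^k=\lim w_i=\lim Q_i$ exists and is positive.
Moreover, $1-w_i>0$ and $\calL_i(1-w_i)=c_iz_j<0$ for large $s$.
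By \eqref{quot}, $(1-w_i)/h_i$ is eventually nondecreasing, so $\ell_i^k<1$.
This proves the first assertion, and (1) is the case $k=2$.

Assume \eqref{JL}.
Since $Z$ is locally bounded, $\zeta_k\to\infty$.
For each $s$, Theorem~\ref{conv} gives
\[
1>\ell_i^k\ge w_i^{\zeta_k}(s)/h_i(s)\to1/h_i(s)\quad\text{as}\ k\to\infty.
\]
Letting $s\to\infty$, we obtain $\ell^k\to(1,1)$.

It remains to show that $(U_i^k)'<0$, that is, $w_i'<\alpha_iw_i$, for large $k$.
We may argue along a subsequence as in Theorem~\ref{conv}, and we write $s_k$ for the shifts.
On $[0,\infty)$ we have $0<c\le Q_i(0)\le w_i\le h_i(0)$ uniformly in $k$.
Hence
\[
w_i'(s)=\frac{\lambda_i}{\rho_i(s)}\int_s^\infty\rho_i\,(w_j^{p_i}-w_i)=O(e^{-2s})
\]
uniformly, and the inequality holds on $[S,\infty)$ for a large $S$.
After enlarging $S$, it holds on $[s_k+S,S]$ for large $k$ by Theorem~\ref{conv}~(2).
On $(-\infty,s_k+S]$ it follows from Theorem~\ref{conv}~(1), because $\bar U_i''(0)<0$ and $\bar U_i'<0$ for $r>0$.
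\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
In view of Theorem~\ref{T1}, we assume $\sigma^2\ge4m$ and show that $Z$ is bounded.
It is locally bounded, and $z_1^\zeta$ has at most four zeros in $[s_\#,\infty)$.
For small $\zeta$ there are no others, since $w_1^\zeta\le\zeta\phi_1$.
Thus it suffices to consider a sequence $\zeta_n\to\infty$ as in Theorem~\ref{conv}.
For each $S>0$, parts (1) and (3) of that theorem bound the number of zeros in $(-\infty,s_n+S]$ and in $[-S,s_\#]$, because the limits have simple zeros.

On $I_n:=[s_n+S,-S]$, with $S$ large, we have
\[
|b_i-\delta_i|+|c_i-p_i\lambda_i|\le C\big(e^{2s}+e^{-\omega(s-s_n)}\big).
\]
We construct a solution of \eqref{sup} on $I_n$ with $\bar c_i=c_i$.
Let $\calM_iy$ be the left-hand side of \eqref{Le} for $\e=0$.
For $\mu\in(-\sigma,0)$ define $\Psi^\mu_i(s):=e^{\mu s}\sqrt{p_i\lambda_iA_j(\mu)}$. Then
\[
\calM_i\Psi^\mu=e^{\mu s}\sqrt{p_i\lambda_iA_i(\mu)}\,\Big(\sqrt{\Pi(m)}-\sqrt{\Pi(-\mu^2-\sigma\mu)}\Big),
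\]
which has the sign of $\mu^2+\sigma\mu+m$.
Let $\mu_0:=-\sigma/2$.
If $\sigma^2>4m$, then $\psi=\Psi^{\mu_0}$ satisfies \eqref{sup} on $I_n$ for large $S$.
If $\sigma^2=4m$, we fix $0<\eta<\min\{\omega,2\}$ and take
\[
\psi:=\Psi^{\mu_0}-\Psi^{\mu_0+\eta}-e^{\eta s_n}\Psi^{\mu_0-\eta}.
\]
For large $S$, independent of $n$, this pair is positive on $I_n$, and
\[
\calM_i\psi\le-ce^{\mu_0s}\big(e^{\eta s}+e^{-\eta(s-s_n)}\big)
\]
dominates the error terms. Thus \eqref{sup} holds again.
In both cases $I_n$ contains at most four zeros of $z_1^{\zeta_n}$, and so $Z(\zeta_n)$ is bounded.
\end{proof}

\section{Proof of Theorem~\ref{T3} and Corollary~\ref{C1}}
In this section $\e=-1$.

\begin{lemma}\label{tail}
Every solution of \eqref{IVP} satisfies $|w|+e^{2s}|w'|\le C$ on $[0,\infty)$, where $C$ depends on the solution only through a bound for $|\bz(0)|$.
Hence $\Lambda(a):=\lim_{s\to\infty}w(s)$ exists and is continuous in $a$.
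If $\Lambda(a)>0$, then $U$ is a forward profile with tail $\Lambda(a)$.
\end{lemma}
\begin{proof}
We now have $\rho_i(s)^{-1}(1+\int_0^s\rho_i)\le Ce^{-2s}$ for $s\ge0$.
If $|\calL_iy|\le M$ on $[0,\infty)$, then integration gives
\[
|y'(s)|\le Ce^{-2s}\Big(|y'(0)|+M+\max_{[0,s]}|y|\Big).
\]
By the Gronwall inequality, $|y|+e^{2s}|y'|\le C(|y(0)|+|y'(0)|+M)$.
By \eqref{wr}, on $[0,\infty)$ the function $w_i$ lies below the solution of $\calL_iy=0$ with the same Cauchy data at $0$.
Thus $(w_1)_+$ and $(w_2)_+$ are bounded, and the estimate applies to $y=w_i$.
The last assertion follows from Lemma~\ref{basic}~(1).
\end{proof}

Let $\chi:\R\to\R$ be an increasing homeomorphism with $\chi(0)=0$, and let $\zeta>0$.
By Lemma~\ref{basic}~(2) and (3), the function $a_2\mapsto\Lambda_2(\zeta,a_2)-\chi(\Lambda_1(\zeta,a_2))$ is strictly increasing and changes sign.
Let $\beta_\chi(\zeta)$ be its zero, which is continuous in $\zeta$.
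We now write $w^\zeta$ for the solution with $a=(\zeta,\beta_\chi(\zeta))$, and put
\[
g_\chi(\zeta):=\Lambda_1(\zeta,\beta_\chi(\zeta)).
\]

\begin{lemma}\label{g}
Suppose that $\chi(1)=1$.
Then each $z^\zeta$ is synchronized, $\limsup_{\zeta\to0}g_\chi(\zeta)\le0$, and $g_\chi(\zeta)\to1$ as $\zeta\to\infty$.
\end{lemma}
\begin{proof}
If $\bz^\zeta$ entered $K^+$, then $\Lambda_1-1$ and $\Lambda_2-1$ would have strictly opposite signs.
This is impossible, since $\Lambda_2=\chi(\Lambda_1)$. Hence $z^\zeta$ is synchronized.
The second assertion follows from $w_1^\zeta\le\zeta\phi_1$, as $\phi_1$ is bounded by the preceding proof.
As $\zeta\to\infty$, Theorem~\ref{conv} gives $\bz^\zeta\to0$ locally uniformly.
By Lemma~\ref{tail}, $|g_\chi(\zeta)-w_1^\zeta(s)|\le Ce^{-2s}$ for $s\ge0$, uniformly for large $\zeta$.
Thus $g_\chi(\zeta)\to1$.
\end{proof}

\begin{lemma}\label{osc}
Let \eqref{JL} hold, and let $\chi$ be the identity.
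Then $g_\chi-1$ takes both positive and negative values on every half-line $[\zeta_*,\infty)$.
\end{lemma}
\begin{proof}
The components of $\Sigma(z^\zeta)$ are bounded.
Indeed, $z_1^\zeta$ and $z_2^\zeta$ have the same limit at $\infty$, which excludes the case of Lemma~\ref{cross}~(2).

Suppose that $\varsigma(g_\chi-1)\ge0$ on $[\zeta_*,\infty)$ for some $\varsigma\in\{1,-1\}$.
Let $Z^\varsigma(\zeta)$ be the number of zeros at which $\varsigma z_1^\zeta$ has negative derivative.
We show that $Z^\varsigma$ is finite and locally constant on $[\zeta_*,\infty)$.

Fix $\zeta_0\ge\zeta_*$.
By Lemma~\ref{tail} the coefficients \eqref{ci} are uniformly bounded for $\zeta$ near $\zeta_0$.
Hence $\psi_1=\psi_2=1+e^{-s}$ satisfies \eqref{sup}, with $\bar c_i=c_i$, on a common half-line $[s_1,\infty)$.
We may assume that $s_1\notin\Sigma(z^\zeta)$ for these $\zeta$.
By Lemma~\ref{MP}, the set $\{s\ge s_1:\varsigma z^\zeta(s)\ge0\}$ is empty or a half-line.
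By Lemma~\ref{cross}, all zeros counted by $Z^\varsigma(\zeta)$ then lie in $(-\infty,s_1)$.
Since the zeros are simple, their number is finite and does not change near $\zeta_0$.

Therefore $Z^\varsigma$ is constant on $[\zeta_*,\infty)$, and $\calZ[z^\zeta]\le2Z^\varsigma+1$ is bounded there.
This contradicts Theorem~\ref{zeros}~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(1) Choose $\chi$ with $\chi(\ell_1)=\ell_2$ and $\chi(1)=1$.
By Lemma~\ref{g} there is $\zeta$ with $g_\chi(\zeta)=\ell_1$.
The corresponding solution is a forward profile with tail $\ell$.

(2) For $\theta>0$ let $G(\zeta,\theta):=g_\chi(\zeta)$ with $\chi(x)=\theta x$.
The zero $\beta_\chi(\zeta)$, and hence $G$, is continuous in $(\zeta,\theta)$.
By Lemma~\ref{osc} there are $n+1$ points at which $G(\cdot,1)-1$ has strictly alternating signs.
If $\ell$ is close to $(1,1)$, then the same is true of $G(\cdot,\ell_2/\ell_1)-\ell_1$.
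This function thus has at least $n$ zeros.
They give $n$ forward profiles with tail $\ell$ and distinct values $U_1(0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
By Theorem~\ref{T3} there is a forward profile $V$ with tail $\ell^k$.
Define $u$ by \eqref{SS}, with $U^k$ for $t<0$ and with $V$ for $t>0$, and put $u_i(x,0):=\ell_i^kU_i^*(|x|)$.
Both profiles are bounded, which gives the $L^\infty$ estimate.
Away from $(0,0)$ the pair $u$ is positive and continuous.
Hence it solves \eqref{PDE} there in the sense of distributions, and it is smooth by parabolic regularity.

Moreover, $u_i\le C|x|^{-\alpha_i}$ and $u_j^{p_i}\le C|x|^{-\alpha_i-2}$, where $\alpha_i+2<N$.
If we cut off a test function in $\{|x|<\eta\}$, the error in the weak formulation is $O(\eta^{N-2-\alpha_i})$.
Thus $u$ is a distributional solution in $\R^N\times\R$.

If \eqref{JL} holds, then $\ell^k\to(1,1)$.
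By Theorem~\ref{T3}~(2), the number of choices of $V$ tends to infinity with $k$.
\end{proof}

\end{document}
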